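# Gaussian concentration bounds for partially hyperbolic systems with a slow centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Gaussian concentration bound (GCB) for all separately Hölder functions of an orbit, for a class of partially hyperbolic diffeomorphisms with zero Lyapunov exponents. The hypotheses are exponential mixing, a regularity condition on the measure that invariant volumes satisfy, and growth at most $e^{n^\gamma}$, $\gamma<1/2$, in the centre-stable direction. The result covers geodesic flows on compact negatively curved manifolds, contact Anosov flows, all ergodic automorphisms of tori and nilmanifolds, and partially hyperbolic translations on compact quotients of simple Lie groups. For Anosov flows and toral automorphisms, this answers a question of Chazottes. The proof combines conditioning with coupling. No coupling of summable cost exists in general, so we couple approximately at every dyadic scale.

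We give two applications. The first is a deviation inequality for the empirical measure. The second bounds the $\bar d$-distance from any ergodic measure to the reference measure by the square root of its entropy deficit.

## 1. Introduction

Partially hyperbolic systems extend Anosov systems by allowing a centre direction, in which the dynamics is weaker than in the stable and unstable ones [BP, HPS]. The basic examples are time-one maps of Anosov flows and toral automorphisms with eigenvalues on the unit circle. Their correlations often decay exponentially [Lin, D1, Liv, TZ], and their Birkhoff sums obey the classical limit theorems [D2].

Concentration inequalities give information of a different kind. They apply to any function $K(x,fx,\dots,f^{n-1}x)$ that is Hölder in each variable, and they hold for every $n$. The Gaussian bound is known for expanding interval maps [CMS], and for subshifts of finite type and Young towers with exponential tails [CG]. None of these models has a neutral direction. The survey [C] closes with a list of open questions. One of them asks for concentration inequalities for partially hyperbolic systems, and names the two examples above.

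We answer this question for exponentially mixing systems whose centre grows slowly. The bound has the same form as for independent random variables, with no logarithmic loss.

The starting point is the method that Chazottes, Gallo and Takahashi [CGT1] use for chains of unbounded memory, building on [CCKR]. One conditions on the past, couples the futures of two different pasts, and inserts the cost of the coupling into a martingale estimate. Their criterion requires this cost to be summable over the whole future. A neutral direction prevents this, because a small displacement along the centre never goes away (Proposition 3.1).

We therefore couple only up to a horizon $T$. This can be done at a cost $T^{\gamma'}$ with $\gamma'<1/2$. The fluctuations of a block of length $T$ have order $T^{1/2}$, so the relative costs are summable over dyadic $T$. Cutting the orbit in halves repeatedly then gives a constant that does not depend on $n$.

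Section 2 contains the definitions and Section 3 the main results. Applications are in Section 4, and all proofs are in Section 5.

## 2. Definitions and notation

Throughout, $M$ is a compact connected Riemannian manifold with distance $d$, and $f$ is a $C^2$ diffeomorphism of $M$. We write $\mu(F)=\int F\,d\mu$ and
$$d_N(x,y)=\max_{0\le i\le N}d(f^ix,f^iy).$$
The letters $C,c$ denote positive constants that may change from line to line. They depend only on the system and on the exponent $\theta$ introduced below.

### 2.1. Systems with a slow centre

**Definition 2.1 (Slow centre).** We say that $f$ has a *slow centre* if there is a continuous $Df$-invariant splitting $TM=E^u\oplus E^{cs}$, with $u:=\dim E^u\ge1$, and there are $\lambda\in(0,1)$ and $\gamma\in(0,1/2)$ such that
$$\|Df^{-n}|_{E^u}\|\le C\lambda^n,\qquad \|Df^{n}|_{E^{cs}}\|\le Ce^{n^\gamma},\qquad n\ge0 .$$

After passing to an equivalent metric and increasing $\lambda$, we may assume that $\|Df^{-1}|_{E^u}\|\le\lambda$ and $\operatorname{diam}M=1$. This affects only the constants in our results.

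The bundle $E^u$ is tangent to an invariant foliation with leaves $W^u(x)$. We denote by $d^u$ the distance inside a leaf, by $W^u_r(x)$ the leaf ball of radius $r$, and by $dy$ the leaf volume. The unstable Jacobians are
$$J(x)=|\det Df|_{E^u(x)}|,\qquad J_n(x)=\prod_{i=0}^{n-1}J(f^ix).$$
We do not assume that $E^{cs}$ is integrable.

### 2.2. Regularity assumptions on the measure

**Definition 2.2 (Regular measure).** An invariant probability measure $\mu$ is *regular* if the following two conditions hold.

(a) In the boxes of a finite foliation atlas for $W^u$, the conditional measures of $\mu$ on plaques have densities whose logarithms are uniformly Lipschitz.

(b) There is $s>0$ such that $\mu(B(x,r))\ge cr^s$ for all $x\in M$ and $r\le1$.

Condition (a) holds for every $u$-Gibbs state; see [PS] and [BDV, Chapter 11]. In particular, an invariant smooth volume is regular.

**Definition 2.3 (Exponential mixing).** We say that $\mu$ is *exponentially mixing* if for each $\beta\in(0,1)$ there are $C_\beta,c_\beta>0$ such that, for all $\beta$-Hölder functions $\varphi,\psi$ and all $k\ge0$,
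$$|\mu(\varphi\cdot\psi\circ f^k)-\mu(\varphi)\mu(\psi)|\le C_\beta e^{-c_\beta k}\|\varphi\|_\beta\|\psi\|_\beta .$$

By mollification, it is enough to have such a bound for $C^r$ functions, for one value of $r$.

### 2.3. Gaussian concentration bound

Fix $\theta\in(0,1]$. For $K:M^n\to\mathbb R$ and $0\le i<n$, let $\ell_i(K)$ be the smallest number such that replacing the coordinate $x_i$ by $x_i'$ changes $K$ by at most $\ell_i(K)\,d(x_i,x_i')^\theta$. Put
$$K_f(x)=K(x,fx,\dots,f^{n-1}x).$$

**Definition 2.4 (Gaussian concentration bound).** The system $(f,\mu)$ satisfies a *GCB* with exponent $\theta$ and constant $C_*$ if, for all $n$ and all $K:M^n\to\mathbb R$ with finite $\ell_i(K)$,
$$\int e^{K_f-\mu(K_f)}\,d\mu\le\exp\Big(C_*\sum_{i=0}^{n-1}\ell_i(K)^2\Big).\tag{2.1}$$

By Markov's inequality, (2.1) gives
$$\mu\big(K_f-\mu(K_f)>t\big)\le\exp\Big(-\frac{t^2}{4C_*\sum_i\ell_i(K)^2}\Big),\qquad t>0.\tag{2.2}$$
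It also gives $\operatorname{Var}_\mu(K_f)\le2C_*\sum_i\ell_i(K)^2$.

## 3. Main results and examples

### 3.1. GCB under exponential mixing

**Theorem 3.1.** *Let $f$ have a slow centre, and let $\mu$ be regular and exponentially mixing. Then $(f,\mu)$ satisfies a GCB with every exponent $\theta\in(0,1]$.*

The theorem applies to three standard families.

**Example 3.1 (Anosov flows).** Let $f$ be the time-one map of a $C^\infty$ Anosov flow. Take for $E^{cs}$ the sum of the stable bundle and the flow direction. Then $\|Df^n|_{E^{cs}}\|$ is bounded.

Contact Anosov flows are exponentially mixing for the contact volume [D1, Liv]. Hence the geodesic flow of every compact negatively curved manifold satisfies a GCB for the Liouville measure. More generally, the SRB measure of a transitive Anosov flow is regular (Section 5.5), so the theorem applies whenever that measure is exponentially mixing.

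**Example 3.2 (Tori and nilmanifolds).** Let $f$ be an ergodic automorphism of a torus or of a compact nilmanifold, and let $\mu$ be Haar measure. In an invariant frame, $Df$ is a constant matrix. By Kronecker's theorem it has an eigenvalue of modulus greater than one.

Let $E^u$ correspond to the eigenvalues of modulus greater than one, and $E^{cs}$ to the others. Then $\|Df^n|_{E^{cs}}\|$ grows at most polynomially, even if there are Jordan blocks. Exponential mixing is proved in [Lin] for tori and in [GS] for nilmanifolds.

**Example 3.3 (Homogeneous systems).** Let $\mathsf G$ be a connected noncompact simple Lie group with finite centre, and let $\Gamma$ be a cocompact lattice. Let $f$ be translation on $\mathsf G/\Gamma$ by an element $g$ such that $\operatorname{Ad}g$ has an eigenvalue of modulus greater than one. The splitting is defined as in Example 3.2, and Haar measure is exponentially mixing [KM]. This includes frame flows of compact hyperbolic manifolds.

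**Remark 3.1 (Continuous time).** Suppose that $f$ is the time-one map of a smooth flow. Let $F$ be a function of piecewise continuous paths $a:[0,n]\to M$ such that
$$|F(a)-F(b)|\le\int_0^n w(t)\,d(a_t,b_t)\,dt .$$
Define $K(x_0,\dots,x_{n-1})$ as the value of $F$ on the concatenation of the unit flow segments starting at $x_0,\dots,x_{n-1}$. With $\theta=1$ we have $\ell_i(K)\le C\int_i^{i+1}w$. So (2.1) holds for $F$ evaluated along the flow, with right-hand side $\exp(C\int_0^nw^2)$.

### 3.2. Optimality of the hypotheses

In two classical settings, Theorem 3.1 gives a complete characterization.

**Theorem 3.2.** *Fix $\theta\in(0,1]$.*

*(a) An automorphism of a torus or of a compact nilmanifold satisfies a GCB for Haar measure if and only if it is ergodic.*

*(b) The time-one map of a transitive $C^\infty$ Anosov flow on a three-dimensional manifold satisfies a GCB for the SRB measure if and only if the flow is topologically mixing.*

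The next statement shows why a coupling of summable cost cannot be used, even in the simplest examples.

**Proposition 3.1.** *Let $f$ be a toral automorphism with an eigenvalue of modulus one. For almost every pair $(x,x')$, there are no $y\in W^u(x)$ and $y'\in W^u(x')$ with $d(f^ny,f^ny')\to0$.*

Thus every coupling of two measures carried by such leaves has $\sum_n d(f^ny,f^ny')=\infty$ almost surely.

### 3.3. Comparisons with existing results

**Dynamical systems.** For Anosov diffeomorphisms, the conclusion of Theorem 3.1 is contained in [CG]. To our knowledge, it is new for all Anosov flows and for all non-hyperbolic systems in Examples 3.2 and 3.3.

The GCB for the Poincaré map of an Anosov flow does not transfer to the flow. Changing one symbol changes a return time, and therefore shifts the whole future in time. The limit theorems of [D2] do allow a neutral centre, but they concern Birkhoff sums.

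**Stochastic processes.** The coupling criteria of [Mar, CCKR, CGT1] require a summable cost. The more recent criteria of [CGT2] require a finitary coding with moment bounds on its volume. We use neither.

For additive functionals of a stationary sequence, the summability condition of Maxwell and Woodroofe [MW] leads to a Hoeffding inequality by a dyadic decomposition [PUW]. Section 5.4 carries out a decomposition of this kind for nonlinear functions with arbitrary weights $\ell_i$.

**Other ingredients.** Measures with regular densities on unstable leaves are used as in Dolgopyat's work [D2]. Deducing their equidistribution from mixing by thickening is an idea of Margulis; see [KM]. Lemma 5.3 is a finite-time form of the absolute continuity of holonomies. Estimates of that type also appear in [DKR], where exponential mixing is shown to imply the Bernoulli property.

### 3.4. Some open problems

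We do not treat all partially hyperbolic systems. In particular, we leave the following questions open.

- Can the condition $\gamma<1/2$ be replaced by subexponential growth along $E^{cs}$?
- Does Theorem 3.1 extend to singular or noncompact systems, such as dispersing billiard flows or the geodesic flow on the modular surface?
- Does it extend to all Hölder equilibrium states of an exponentially mixing Anosov flow?

## 4. Applications

In this section $(f,\mu)$ is as in Theorem 3.1, and $C_*$ is its GCB constant for $\theta=1$.

### 4.1. Deviations of the empirical measure

Let $\mathcal E_n(x)=\frac1n\sum_{i<n}\delta_{f^ix}$, and let $W_1$ be the Kantorovich distance.

**Theorem 4.1.** *For all $n\ge1$ and $t>0$,*
$$\mu\Big(W_1(\mathcal E_n,\mu)>Cn^{-1/(\dim M+2)}+t\Big)\le e^{-nt^2/(4C_*)} .$$

### 4.2. Upper bound for the $\bar d$-distance

For an invariant probability measure $\nu$, define
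$$\bar d(\nu,\mu)=\inf_\pi\int d(x,y)\,d\pi(x,y),\qquad \mathcal D(\nu)=\int\log J\,d\nu-h_\nu(f).$$
The infimum runs over the $f\times f$-invariant couplings of $\nu$ and $\mu$. By Ruelle's inequality, the *entropy deficit* $\mathcal D(\nu)$ is nonnegative.

**Theorem 4.2.** *For every ergodic invariant probability measure $\nu$,*
$$\bar d(\nu,\mu)\le2\sqrt{C_*\,\mathcal D(\nu)} .$$

This is a counterpart for smooth dynamics of the $\bar d$-bounds in [Mar, CGT1]. In Examples 3.2 and 3.3 we have $\mathcal D(\nu)=h_{\rm top}(f)-h_\nu(f)$. So an ergodic measure of nearly maximal entropy is close to Haar measure in $\bar d$.

In particular, $|\nu(\varphi)-\mu(\varphi)|\le2\operatorname{Lip}(\varphi)\sqrt{C_*\mathcal D(\nu)}$ for every Lipschitz function $\varphi$. Inequalities of this last kind are known for Markov shifts [Kad, RS].

## 5. Proofs of the results

### 5.1. Measures and averages on unstable leaves

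We use the following standard facts [BP, HPS, PSW]. They express that the leaves are uniformly $C^2$ and that the foliation is Hölder. There are $r_0,\alpha\in(0,1)$ and $L_0>0$ with these properties.

**(F1)** If $d^u(x,y)\le r_0$, then at this pair of points $d\le d^u\le(1+Cd^u)\,d\le2d$. For $r\le r_0$, the volume of $W^u_r(x)$ is $vr^u(1+O(r))$, where $v$ is the volume of the unit ball of $\mathbb R^u$.

**(F2)** The function $\log J$ is $\alpha$-Hölder on $M$ and $L_0$-Lipschitz along the leaves.

**(F3)** If $d(x,x')$ is small, then $W^u_{r_0}(x')$ contains the image under $\exp_x$ of the graph of a $1$-Lipschitz map $g$. This map sends a ball of fixed radius around $0$ in $E^u(x)$ to $E^{cs}(x)$, and $|g(0)|\le Cd(x,x')$.

**(F4)** If $d(x,x')$ is small, then each point of $W^u_{r_0/8}(x)$ is within $Cd(x,x')^\alpha$ of a point of $W^u_{r_0/4}(x')$.

If $\lambda^jR\le r_0$, then $W^u_R(x)\subset f^jW^u_{r_0}(f^{-j}x)$. Hence the volume of leaf balls grows at most polynomially in the radius, uniformly in $x$.

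Put $L=(\lambda L_0+2)/(1-\lambda)$. Let $\mathcal M$ be the set of probability measures that are carried by a single leaf and have a density $e^V$ on it, with $V$ being $L$-Lipschitz for $d^u$. This set is not empty, since we may normalize $e^{-d^u(x,\cdot)}$.

If $m\in\mathcal M$, the logarithm of the density of $f_*m$ is $(V-\log J)\circ f^{-1}$. Its Lipschitz constant is at most $\lambda(L+L_0)=L-2$. By induction,
$$f^T_*m\in\mathcal M\ \text{ and its log-density is $(L-2)$-Lipschitz, for all } T\ge1.\tag{5.1}$$

Fix a small $\rho_0\le r_0/32$. For $\rho\le\rho_0$, define
$$\kappa_\rho(x,y)=\frac{u+1}{v\rho^{u}}\Big(1-\frac{d(x,y)}\rho\Big)_+,\qquad A_\rho F(x)=\int_{W^u_{r_0}(x)}\kappa_\rho(x,y)F(y)\,dy .$$
By (F1), only points of $W^u_{2\rho}(x)$ contribute to this integral, and $A_\rho1=1+O(\rho)$.

**Lemma 5.1.** *Let $m=\mu$ or $m\in\mathcal M$. For bounded measurable $\varphi,F\ge0$,*
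$$m(\varphi\,A_\rho F)=e^{O(\rho)}\,m(F\,A_\rho\varphi).$$
*In particular, if $0\le F\le1$, the two integrals differ by $O(\rho)\,m(\varphi)$, and $m(A_\rho F)=m(F)+O(\rho)$.*

*Proof.* The kernel is symmetric, and the density of $m$ changes by a factor $e^{O(\rho)}$ over leaf distance $2\rho$. For $m\in\mathcal M$, apply Fubini's theorem on the leaf. For $m=\mu$, use a partition of unity to assume that $\varphi$ is supported well inside a foliation box. Then apply Fubini's theorem on each plaque, using Definition 2.2(a). ∎

### 5.2. Coupling the futures of two nearby plaques

Put $G_N=C_0e^{N^\gamma}$, where $C_0$ is a large constant. In particular, $G_N\ge N$ and $G_N\ge\|Df^j|_{E^{cs}}\|$ for $0\le j\le N$.

Let $\mathcal H_N$ be the set of functions $H:M\to[0,1]$ such that
$$|H(x)-H(y)|\le d_N(x,y)^\theta\qquad\text{for all } x,y .$$
These sets increase with $N$.

**Lemma 5.2.** *Write $G=G_N$, and suppose that $\delta:=d(x,x')\le G^{-5}$. Then there is $x^*\in W^u(x')$ with*
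$$d_N(x,x^*)\le G^2\delta,\qquad d^u(x',x^*)\le4G^2\delta .$$

*Proof.* In the exponential charts at $f^ix$ and $f^{i+1}x$, the map $f$ takes the form $\xi\mapsto P_i\xi+R_i(\xi)$. Here $P_i=Df(f^ix)$ and $|R_i(\xi)|\le C|\xi|^2$. Let $g$ be given by (F3), and put $\Delta=G^2\delta$.

Consider sequences $(\xi_i)_{0\le i\le N}$ with $\xi_i\in T_{f^ix}M$ and $|\xi_i|\le\Delta$. To such a sequence associate $(\zeta_i)$, whose components in the splitting are
$$\zeta_i^u=-\sum_{j=i}^{N-1}(P_j\cdots P_i)^{-1}R_j^u(\xi_j),$$
$$\zeta_i^{cs}=P_{i-1}\cdots P_0\,g(\zeta_0^u)+\sum_{j=0}^{i-1}P_{i-1}\cdots P_{j+1}R_j^{cs}(\xi_j).$$
We have $|\zeta^u_i|\le C\Delta^2$ and $|\zeta_i^{cs}|\le CG\delta+CG^2\Delta^2$. Therefore
$$|\zeta_i|\le C\Delta\,(G^{-1}+G^4\delta)\le\Delta$$
if $C_0$ is large enough.

By Brouwer's theorem, this map on sequences has a fixed point. It satisfies $\xi_{i+1}=P_i\xi_i+R_i(\xi_i)$, and $\xi_0$ lies on the graph of $g$. Take $x^*=\exp_x\xi_0$. The first bound is immediate, and the second follows from (F1). ∎

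**Lemma 5.3.** *There is $\beta\in(0,1)$ such that, for all $N\ge1$, $\rho\le\rho_0$ and $H\in\mathcal H_N$,*
$$|A_\rho H(x)-A_\rho H(x')|\le(G_N/\rho)^C\,d(x,x')^\beta .$$

*Proof.* Write $G=G_N$ and $\delta=d(x,x')>0$. Put
$$\delta_1=C\delta^\alpha,\qquad \eta=G\sqrt{\delta_1},\qquad\beta=\tfrac\alpha2\min(\alpha,\theta),$$
where $C\ge1$ is the constant in (F4).

The left-hand side of the desired inequality is bounded. So we may assume that $\delta$ is smaller than any fixed power of $\rho/G$. In particular, we assume that $\delta_1\le G^{-5}$, that $N\eta^\alpha\le1$, and that $\eta$ is much smaller than $\rho$.

Let $W=W^u_{r_0/2}(x)$ and $W'=W^u_{r_0/2}(x')$. For $y\in W$ and $y'\in W'$, write $y\sim y'$ if $d_N(y,y')\le\eta$. We claim that
$$\int_{W'}\mathbf 1_{\{y\sim y'\}}J_N(y')\,dy'=v\eta^u(1+O(\eta))\qquad\text{if } y\in W,\ d(x,y)\le2\rho .\tag{5.2}$$

By (F1) and (F4), such a point $y$ is within $\delta_1$ of $W^u_{r_0/4}(x')$. Lemma 5.2 then gives $y^*\in W^u_{r_0/3}(x')$ with $d_N(y,y^*)\le\eta^2$. The integral in (5.2) is the leaf volume of $f^N\{y':y\sim y'\}$. We compare this set with leaf balls around $f^Ny^*$.

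Suppose first that $d^u(f^Ny',f^Ny^*)\le\eta-\eta^2$. Since $f^{-1}$ contracts leaves, the same bound holds at all times $0\le i\le N$. Hence $y'\in W'$ and $y\sim y'$.

Suppose next that $y\sim y'$. Then $d(f^iy',f^iy^*)\le\eta+\eta^2$ for $0\le i\le N$. At time $0$ the leaf distance is at most $r_0$. Whenever it is at most $r_0$ at time $i$, (F1) shows that it is at most $4\eta$, so it is at most $r_0$ at time $i+1$. By induction and (F1),
$$d^u(f^Ny',f^Ny^*)\le(\eta+\eta^2)(1+C\eta).$$

These two inclusions and (F1) prove (5.2). The same statement holds with the roles of $W$ and $W'$ exchanged.

We now define the coupling on $W\times W'$:
$$\pi(dy,dy')=\frac{\mathbf 1_{\{y\sim y'\}}\,J_N(y')}{v\eta^u}\,dy\,dy' .$$
By (5.2), its first marginal has density $1+O(\eta)$ on $\{d(x,y)\le2\rho\}$. By (F2), $J_N(y')/J_N(y)=1+O(N\eta^\alpha)$ whenever $y\sim y'$. Hence its second marginal has density $1+O(N\eta^\alpha)$ on $\{d(x',y')\le2\rho\}$.

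Put $\Phi(y)=\kappa_\rho(x,y)H(y)$ and $\Phi'(y')=\kappa_\rho(x',y')H(y')$. Then
$$\int\Phi\,d\pi=A_\rho H(x)+O(\eta),\qquad\int\Phi'\,d\pi=A_\rho H(x')+O(N\eta^\alpha).$$
If $y\sim y'$, then
$$|\Phi(y)-\Phi'(y')|\le C\rho^{-u}(\eta^\theta+\eta/\rho).$$
Moreover, both terms vanish unless $d(x,y)\le2\rho$, and this set has $\pi$-measure $O(\rho^u)$. Therefore
$$|A_\rho H(x)-A_\rho H(x')|\le C(N\eta^\alpha+\eta^\theta+\eta/\rho)\le(G/\rho)^C\delta^\beta .\qquad∎$$

### 5.3. Loss of memory

The next proposition compares the future under any $m\in\mathcal M$ with the future under $\mu$, after a delay $k$.

**Proposition 5.1.** *For all $1\le k\le N$, $H\in\mathcal H_N$ and $m\in\mathcal M$,*
$$|m(H\circ f^k)-\mu(H)|\le G_{2N}^{\,C}\,e^{-ck}.$$

*Proof.* Write $G=G_{2N}$, and note that $H$ and $H\circ f^k$ belong to $\mathcal H_{2N}$. We choose $\rho\le\rho_0$ and $\delta\le1$ at the end. Put $A=A_\rho$ and $h=A(H\circ f^k)$.

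By Lemma 5.1, $m(H\circ f^k)=m(h)+O(\rho)$. It therefore suffices to compare $h(x)$ with $\mu(H)$, uniformly in $x$.

Fix $x$. Let $\varphi$ be the function $(1-d(x,\cdot)/\delta)_+$, normalized so that $\mu(\varphi)=1$. By Definition 2.2(b), $\varphi$ is $C\delta^{-s-1}$ times an element of $\mathcal H_{2N}$. Put $\psi=A\varphi$. Lemma 5.3 gives
$$\|\psi\|_\beta\le B:=C\delta^{-s-1}(G/\rho)^C,\qquad\|AH\|_\beta\le(G/\rho)^C .$$
We pass from $h(x)$ to $\mu(H)$ in five steps.

1. By Lemma 5.3, $|h(x)-\mu(\varphi h)|\le(G/\rho)^C\delta^\beta$.

2. By Lemma 5.1, $\mu(\varphi h)=\mu(\psi\cdot H\circ f^k)+O(\rho)$.

3. Put $\psi_k=\psi\circ f^{-k}$. Since $f^{-k}$ contracts leaves by $\lambda^k$, we have $|A\psi_k-\psi_k|\le C\rho\,\psi_k+CB\lambda^{\beta k}$. By invariance of $\mu$ and Lemma 5.1,
$$\mu(\psi\cdot(AH)\circ f^k)=\mu(\psi_k\,AH)=\mu(H\,A\psi_k)+O(\rho)=\mu(\psi\cdot H\circ f^k)+O(\rho+B\lambda^{\beta k}).$$

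4. By exponential mixing,
$$|\mu(\psi\cdot(AH)\circ f^k)-\mu(\psi)\mu(AH)|\le CB(G/\rho)^Ce^{-c_\beta k}.$$

5. By Lemma 5.1, $\mu(\psi)\mu(AH)=\mu(H)+O(\rho)$.

Let $c_1=\min(c_\beta,\beta\log(1/\lambda))$. The total error is at most
$$C\rho+(G/\rho)^C\big(\delta^\beta+\delta^{-s-1}e^{-c_1k}\big).$$
Take $\delta=e^{-c_1k/(2s+2)}$, so that the last bracket is exponentially small in $k$. Then take $\rho=\rho_0e^{-ak}$ with $a>0$ small enough. ∎

Applying the proposition with $N=k$ and letting $k\to\infty$, we obtain
$$f^k_*m\to\mu\ \text{ weakly, for every }m\in\mathcal M.\tag{5.3}$$

Now fix $\gamma'\in(\gamma,1/2)$ and put $k_T=\lceil T^{\gamma'}\rceil\le T$. The proposition also gives
$$|m(H\circ f^{k_T})-\mu(H)|\le C/T\qquad\text{for all } H\in\mathcal H_T,\ m\in\mathcal M.\tag{5.4}$$

### 5.4. Proof of Theorem 3.1

For a bounded random variable $X$, let $\tau(X)$ be the smallest $\sigma\ge0$ such that $\mathbb E\,e^{t(X-\mathbb EX)}\le e^{\sigma^2t^2/2}$ for all real $t$. We need four standard properties; see [Ver, Chapter 2] for (T2) and (T3).

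**(T1)** $\tau(X+Y)\le\tau(X)+\tau(Y)$, by Hölder's inequality.

**(T2)** If $|X|\le q$, then $\tau(X)\le q$, by Hoeffding's lemma.

**(T3)** If $|X|\le p(1+\sqrt D)$ and $\mathbb E\,e^{D/2}\le C$, then $\tau(X)\le C'p$, with $C'$ depending only on $C$.

**(T4)** If $\tau(X)\le\sigma$ under almost every conditional law given $z$, then $\tau(X)^2\le\sigma^2+\tau(\mathbb E[X\mid z])^2$.

Property (T4) is the usual martingale step, and follows by conditioning on $z$ in $\mathbb E\,e^{tX}$.

Fix finitely supported nonnegative weights $(\ell_i)_{i\in\mathbb Z}$. For an integer interval $I=[a,a+n)$, define
$$\sigma(I)=\sup\,\tau(K_f(X)).$$
The supremum runs over all random points $X$ with law in $\mathcal M$, and all $K:M^n\to\mathbb R$ with $\ell_i(K)\le\ell_{a+i}$. By (T2), $\sigma(\{a\})\le\ell_a$.

**Lemma 5.4.** *Let $I_1=[b-T,b)$, $I_2=[b,b+T)$ and $I=I_1\cup I_2$. Then*
$$\sigma(I)\le\sqrt{\sigma(I_1)^2+\sigma(I_2)^2}+e(I),\qquad e(I)^2=C\sum_{i\in I}w_T(i-b)\,\ell_i^2,$$
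*where*
$$w_T(j)=\lambda^{\theta|j|/2}+k_T\mathbf 1_{\{0\le j<k_T\}}+1/T .$$

*Proof.* Take $X$ and $K$ as in the definition of $\sigma(I)$, and put $x_i=f^iX$.

*Step 1: revealing the past.* Given $x_T$, choose a point $z\in W^u(x_T)$ with density
$$e^{-d^u(x_T,z)}/Z(x_T),\qquad\text{where } Z(y)=\int_{W^u(y)} e^{-d^u(y,z')}\,dz' .$$
By (F1) and polynomial volume growth, $c\le Z\le C$, and $D=d^u(x_T,z)$ satisfies $\mathbb E\,e^{D/2}\le C$.

The functions $\log Z$ and $d^u(\cdot,z)$ are $1$-Lipschitz on the leaf. By (5.1) and Bayes' formula, the conditional law $m_z$ of $x_T$ given $z$ belongs to $\mathcal M$.

For $0\le i<T$, put $z_i=f^{i-T}z$. Then $d(x_i,z_i)\le\min(1,\lambda^{T-i}D)$, so
$$d(x_i,z_i)^\theta\le\lambda^{\theta(T-i)/2}(1+\sqrt D).$$
Consider any function whose first $T$ Hölder constants are bounded by the weights on $I_1$. Replacing $x_0,\dots,x_{T-1}$ by $z_0,\dots,z_{T-1}$ changes it by at most $p(1+\sqrt D)$, where
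$$p=\sum_{i\in I_1}\ell_i\,\lambda^{\theta(b-i)/2}.$$
By (T1) and (T3), this replacement changes $\tau$ by at most $Cp$.

Let $K'=K(z_0,\dots,z_{T-1},x_T,\dots,x_{2T-1})$. Since $m_z\in\mathcal M$, property (T4) gives
$$\tau(K_f(X))\le Cp+\sqrt{\sigma(I_2)^2+\tau(\mathbb E[K'\mid z])^2}.\tag{5.5}$$

*Step 2: comparing the futures.* Define
$$K_1(y_0,\dots,y_{T-1})=\int K(y_0,\dots,y_{T-1},y,fy,\dots,f^{T-1}y)\,d\mu(y).$$
Its Hölder constants are bounded by the weights on $I_1$.

The quantities $\mathbb E[K'\mid z]$ and $K_1(z_0,\dots,z_{T-1})$ are integrals of the same function of $y$, against $m_z$ and $\mu$ respectively. In this function, replace the coordinates $y,\dots,f^{k_T-1}y$ by a fixed point of $M$. This changes each integral by at most $\sum_{b\le i<b+k_T}\ell_i$.

Up to an additive constant, the resulting function is $\big(\sum_{i\in I_2}\ell_i\big)\,H\circ f^{k_T}$ with $H\in\mathcal H_T$. By (5.4) and invariance of $\mu$,
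$$\big|\mathbb E[K'\mid z]-K_1(z_0,\dots,z_{T-1})\big|\le q:=2\sum_{b\le i<b+k_T}\ell_i+\frac CT\sum_{i\in I_2}\ell_i .$$
Using (T1), (T2) and the replacement bound of Step 1, we get
$$\tau(\mathbb E[K'\mid z])\le q+Cp+\tau\big(K_1(x_0,\dots,x_{T-1})\big)\le q+Cp+\sigma(I_1).$$

*Step 3: conclusion.* Inserting this in (5.5) gives
$$\sigma(I)\le\sqrt{\sigma(I_1)^2+\sigma(I_2)^2}+C(p+q).$$
By the Cauchy–Schwarz inequality, applied to each of the three sums in $p$ and $q$,
$$(p+q)^2\le C\sum_{i\in I}w_T(i-b)\,\ell_i^2.\qquad∎$$

*Proof of Theorem 3.1.* Let $K:M^n\to\mathbb R$. Put $\ell_i=\ell_i(K)$ for $0\le i<n$ and $\ell_i=0$ otherwise, and write $\|\ell\|^2=\sum_i\ell_i^2$.

Choose $Q$ with $2^{Q-1}\ge n$. For an integer $0\le r<2^{Q-1}$, the interval $I^r=[-r,2^Q-r)$ contains $[0,n)$. Let $\mathcal I_j^r$ be its partition into intervals of length $2^j$, and put
$$S_j^r=\Big(\sum_{I\in\mathcal I_j^r}\sigma(I)^2\Big)^{1/2}.$$
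Then $S_0^r\le\|\ell\|$ and $S_Q^r=\sigma(I^r)$. By Lemma 5.4 and Minkowski's inequality,
$$S_{j+1}^r\le S_j^r+\Big(\sum_{I\in\mathcal I^r_{j+1}}e(I)^2\Big)^{1/2}.\tag{5.6}$$

The weights could be concentrated near the cutting points. To handle this, we choose $r$ uniformly at random.

Let $T=2^j$ with $j<Q$, and fix $i\in[0,n)$. Consider the position of $i$ relative to the midpoint of its interval in $\mathcal I^r_{j+1}$. It takes each value in $[-T,T)$ with probability at most $1/T$. Since the sum of $w_T$ over $[-T,T)$ is at most $Ck_T^2$,
$$\mathbb E_r\sum_{I\in\mathcal I_{j+1}^r}e(I)^2\le C\,\frac{k_T^2}{T}\,\|\ell\|^2 .$$
Summing (5.6) over $j$ and applying Jensen's inequality, we obtain
$$\mathbb E_r\,\sigma(I^r)\le\|\ell\|\Big(1+C\sum_{j\ge0}2^{j(\gamma'-1/2)}\Big)=:C_1\|\ell\| .$$
The constant $C_1$ is finite because $\gamma'<1/2$. It does not depend on $n$ or $K$.

Fix $r$ with $\sigma(I^r)\le C_1\|\ell\|$. View $K$ as a function of the coordinates in $I^r$. Then $\tau(K_f)\le C_1\|\ell\|$ under $f^r_*m$, for every $m\in\mathcal M$.

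By (5.1), we may take $m=f^k_*m_0$ with $m_0\in\mathcal M$ and $k$ arbitrary. The function $K_f$ is continuous, so (5.3) allows us to let $k\to\infty$. This proves (2.1) with $C_*=C_1^2/2$. ∎

### 5.5. Proofs of Theorem 3.2 and Proposition 3.1

We first check that the SRB measure $\mu$ of a transitive Anosov flow $(\phi_t)$ is regular. It is a $u$-Gibbs state, which gives condition (a).

For (b), fix a small $\varepsilon$. By the Gibbs property [BR, FH], the set of $y$ with $d(\phi_ty,\phi_tx)\le\varepsilon$ for all $|t|\le T$ has measure at least $ce^{-CT}$. By hyperbolicity, this set lies within $Ce^{-cT}$ of a bounded orbit arc through $x$.

Taking $T=C\log(1/r)+C$, we can cover it by $O(1/r)$ images of $B(x,r)$ under the flow. These images all have the same measure, which proves (b).

*Proof of Theorem 3.2.* (a) If the automorphism is ergodic, apply Theorem 3.1 and Example 3.2. Conversely, a GCB implies that the Birkhoff averages of every Lipschitz function have variance $O(1/n)$. This implies ergodicity.

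(b) A topologically mixing $C^\infty$ Anosov flow in dimension three is exponentially mixing for every Hölder equilibrium state [TZ]. So Theorem 3.1 applies to its SRB measure.

If the flow is transitive but not mixing, it is a suspension with constant roof [FH]. Hence there are $\omega\ne0$ and a continuous function $g:M\to\{|z|=1\}$ with $g\circ\phi_t=e^{i\omega t}g$. Under $\mu$, the variable $g$ is uniform on the circle.

Choose a Lipschitz function $\tilde g$ with $|\tilde g-g|\le1/10$, and put
$$K(x_0,\dots,x_{n-1})=\sum_{j<n}\operatorname{Re}\big(e^{-i\omega j}\tilde g(x_j)\big).$$
Then $|K_f-n\operatorname{Re}g|\le n/10$, so $\operatorname{Var}_\mu(K_f)\ge cn^2$. Since $\sum_j\ell_j(K)^2=O(n)$, no GCB holds. ∎

*Proof of Proposition 3.1.* Suppose that $d(f^ny,f^ny')\to0$. For large $n$, the small lifts of $f^n(y-y')$ form an orbit of the linear map that tends to zero. They therefore lie in the stable subspace $E^s$.

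It follows that $x-x'$ lies in the projection of $E^u\oplus E^s$ to the torus. This is a proper subspace, so its projection has measure zero. ∎

### 5.6. Proof of Theorem 4.1

The $1$-Lipschitz functions that vanish at a given point have an $\varepsilon$-net, in the supremum norm, of cardinality at most $\exp(C\varepsilon^{-\dim M})$ [KT]. We may take the net to consist of $1$-Lipschitz functions.

For each function $\varphi$ of the net, Theorem 3.1 gives $\tau(\mathcal E_n(\varphi))^2\le2C_*/n$. The usual bound on the maximum of sub-Gaussian variables yields
$$\int W_1(\mathcal E_n,\mu)\,d\mu\le2\varepsilon+C\sqrt{\varepsilon^{-\dim M}/n}.$$
Take $\varepsilon=n^{-1/(\dim M+2)}$. Then apply (2.2) to $K=W_1\big(\frac1n\sum_i\delta_{x_i},\mu\big)$, which has $\ell_i(K)\le1/n$. ∎

### 5.7. Proof of Theorem 4.2

**Measure of Bowen balls.** Fix $\eta\le\rho_0/6$, and let $\mathcal B=\{y:d_n(x,y)\le\eta\}$. We claim that for large $n$, uniformly in $x$,
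$$\mu(\mathcal B)\ge c\,\eta^u\,G_n^{-5s}\,e^{-Cn\eta^\alpha}/J_n(x).\tag{5.7}$$

Let $n$ be so large that $G_n^{-3}\le\eta/2$, and let $x'\in U:=B(x,G_n^{-5})$. Let $x^*$ be given by Lemma 5.2. The set $f^{-n}W^u_{\eta/2}(f^nx^*)$ is contained in $\mathcal B$ and in $W^u_{3\eta}(x')$. By (F1) and (F2), its leaf volume is at least $c\,\eta^ue^{-Cn\eta^\alpha}/J_n(x)$.

Up to a constant, this is also a lower bound for $A_{\rho_0}\mathbf 1_{\mathcal B}$ on $U$. By Lemma 5.1,
$$\mu(\mathbf 1_U\,A_{\rho_0}\mathbf 1_{\mathcal B})\le C\mu(\mathcal B).$$
Definition 2.2(b) now gives (5.7).

**A set of orbits typical for $\nu$.** Fix $\varepsilon>0$. Let $Y_n$ be the set of points $x$ such that
$$W_1(\mathcal E_n(x),\nu)\le\varepsilon,\qquad\log J_n(x)\le n\big(\nu(\log J)+\varepsilon\big).$$
By the ergodic theorem, $\nu(Y_n)\to1$.

We use Katok's entropy formula [Kat]. For small $\eta$ and large $n$, any set of $\nu$-measure at least $1/2$ needs at least $e^{n(h_\nu(f)-\varepsilon)}$ balls of $d_n$-radius $2\eta$ to be covered. Hence $Y_n$ contains a finite set $F_n$ of at least that many points, at mutual $d_n$-distance greater than $2\eta$.

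Let $E$ be the union of the $d_n$-balls of radius $\eta$ centred in $F_n$. These balls are disjoint, so (5.7) gives
$$\tfrac1n\log(1/\mu(E))\le\mathcal D(\nu)+2\varepsilon+C\eta^\alpha+o(1).\tag{5.8}$$

**Construction of the coupling.** We follow the classical passage from concentration to transport; compare [Mar]. Define
$$K(y_0,\dots,y_{n-1})=\min_{x\in F_n}\sum_{i<n}d(f^ix,y_i).$$
Then $\ell_i(K)\le1$, and $K_f\le n\eta$ on $E$. Applying (2.1) to $-tK$ with $t>0$ gives
$$e^{-tn\eta}\mu(E)\le e^{-t\mu(K_f)+C_*t^2n}.$$
Optimizing in $t$, we get
$$\tfrac1n\mu(K_f)\le\eta+2\sqrt{C_*\tfrac1n\log(1/\mu(E))}.\tag{5.9}$$

Let $x(y)\in F_n$ be a measurable choice of minimizer for the orbit of $y$, and put
$$\pi_n=\int\frac1n\sum_{i<n}\delta_{(f^ix(y),\,f^iy)}\,d\mu(y).$$
The first marginal of $\pi_n$ is within $\varepsilon$ of $\nu$ in $W_1$, and the second marginal is $\mu$. The integral of $d$ against $\pi_n$ is $\frac1n\mu(K_f)$. Every weak limit of $(\pi_n)$ is $f\times f$-invariant.

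Pass to weak limits along subsequences, first as $n\to\infty$, then as $\eta\to0$, and finally as $\varepsilon\to0$. We obtain an invariant coupling of $\nu$ and $\mu$. By (5.8) and (5.9), its cost is at most $2\sqrt{C_*\mathcal D(\nu)}$. ∎

## References

[BDV] C. Bonatti, L. J. Díaz, M. Viana, *Dynamics Beyond Uniform Hyperbolicity*, Springer, 2005.

[BP] M. Brin, Ya. Pesin, Partially hyperbolic dynamical systems, *Izv. Akad. Nauk SSSR Ser. Mat.* 38 (1974).

[BR] R. Bowen, D. Ruelle, The ergodic theory of Axiom A flows, *Invent. Math.* 29 (1975).

[C] J.-R. Chazottes, Fluctuations of observables in dynamical systems: from limit theorems to concentration inequalities, in *Nonlinear Dynamics New Directions*, Springer, 2015.

[CCKR] J.-R. Chazottes, P. Collet, C. Külske, F. Redig, Concentration inequalities for random fields via coupling, *Probab. Theory Related Fields* 137 (2007).

[CG] J.-R. Chazottes, S. Gouëzel, Optimal concentration inequalities for dynamical systems, *Comm. Math. Phys.* 316 (2012).

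[CGT1] J.-R. Chazottes, S. Gallo, D. Y. Takahashi, Optimal Gaussian concentration bounds for stochastic chains of unbounded memory, arXiv preprint, 2020.

[CGT2] J.-R. Chazottes, S. Gallo, D. Y. Takahashi, Finitary coding and Gaussian concentration for random fields, arXiv:2602.14618.

[CMS] P. Collet, S. Martínez, B. Schmitt, Exponential inequalities for dynamical measures of expanding maps of the interval, *Probab. Theory Related Fields* 123 (2002).

[D1] D. Dolgopyat, On decay of correlations in Anosov flows, *Ann. of Math.* 147 (1998).

[D2] D. Dolgopyat, Limit theorems for partially hyperbolic systems, *Trans. Amer. Math. Soc.* 356 (2004).

[DKR] D. Dolgopyat, A. Kanigowski, F. Rodriguez Hertz, Exponential mixing implies Bernoulli, *Ann. of Math.* 199 (2024).

[FH] T. Fisher, B. Hasselblatt, *Hyperbolic Flows*, EMS, 2019.

[GS] A. Gorodnik, R. Spatzier, Exponential mixing of nilmanifold automorphisms, *J. Anal. Math.* 123 (2014).

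[HPS] M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.

[Kad] S. Kadyrov, Effective uniqueness of Parry measure and exceptional sets in ergodic theory, *Monatsh. Math.* 178 (2015).

[Kat] A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, *Publ. Math. IHÉS* 51 (1980).

[KM] D. Kleinbock, G. Margulis, Bounded orbits of nonquasiunipotent flows on homogeneous spaces, *Amer. Math. Soc. Transl.* 171 (1996).

[KT] A. N. Kolmogorov, V. M. Tikhomirov, ε-entropy and ε-capacity of sets in function spaces, *Uspekhi Mat. Nauk* 14 (1959).

[Lin] D. Lind, Dynamical properties of quasihyperbolic toral automorphisms, *Ergodic Theory Dynam. Systems* 2 (1982).

[Liv] C. Liverani, On contact Anosov flows, *Ann. of Math.* 159 (2004).

[Mar] K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, *Ann. Probab.* 24 (1996).

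[MW] M. Maxwell, M. Woodroofe, Central limit theorems for additive functionals of Markov chains, *Ann. Probab.* 28 (2000).

[PS] Ya. Pesin, Ya. Sinai, Gibbs measures for partially hyperbolic attractors, *Ergodic Theory Dynam. Systems* 2 (1982).

[PSW] C. Pugh, M. Shub, A. Wilkinson, Hölder foliations, *Duke Math. J.* 86 (1997).

[PUW] M. Peligrad, S. Utev, W. B. Wu, A maximal $L_p$-inequality for stationary sequences and its applications, *Proc. Amer. Math. Soc.* 135 (2007).

[RS] R. Rühr, O. Sarig, Effective intrinsic ergodicity for countable state Markov shifts, *Israel J. Math.* 251 (2022).

[TZ] M. Tsujii, Z. Zhang, Smooth mixing Anosov flows in dimension three are exponentially mixing, *Ann. of Math.* 197 (2023).

[Ver] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
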